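\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage[left=1.5in,right=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\Crefname{conjecture}{Conjecture}{Conjectures}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Der}{Der}

\title[The BBDVW Conjecture for tight decompositions]{On the BBDVW Conjecture for tight hypercube decompositions}
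\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blundell, Buesing, Davies, Veli\v{c}kovi\'{c}, and Williamson conjectured that every \emph{hypercube decomposition} of a Bruhat interval in the symmetric group yields a recurrence for its Kazhdan--Lusztig polynomial. We prove this, in arbitrary intervals, for all \emph{tight} decompositions, by showing that the Kazhdan--Lusztig variety splits off an affine space. Tight decompositions need not be detected by any cocharacter or reflection order, as earlier proofs require. The conjecture for the remaining decompositions is not settled here.
\end{abstract}
\maketitle

\section{Introduction}

To each pair $u \leq v$ of permutations, Kazhdan and Lusztig \cite{KL1} attached polynomials $R_{u,v}(q)$ and $P_{u,v}(q)$. The latter records the local intersection cohomology of the Schubert variety $X_v$ at the point $u$ \cite{KL2}. Lusztig and Dyer predicted that both depend only on the poset $[u,v]$. After progress on lower intervals \cite{BCM}, elementary intervals \cite{BG-elem}, and the coefficient of $q$ \cite{BGL}, a proof for all Coxeter groups was recently given in \cite{OpenAI}.

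A more explicit prediction came from the machine learning experiments of \cite{Davies}. A \emph{hypercube decomposition} of $[u,v]$ is a subinterval $I=[u,z]$ such that, for each $x \in I$, the edges of the Bruhat graph that leave $I$ at $x$ span hypercubes (see \Cref{def:hcd}). We write $\cY_x$ for the set of endpoints of these edges, and $\theta_x(Y)$ for the top of the hypercube determined by $Y \subseteq \cY_x$.

\begin{conjecture}[Blundell--Buesing--Davies--Veli\v{c}kovi\'{c}--Williamson \cite{BBDVW}]
\label{conj:bbdvw}
For every hypercube decomposition $I$ of an interval $[u,v] \subseteq S_n$,
\begin{equation}
\label{eq:bbdvw}
\sum_{x \in I} R_{u,x}P_{x,v} = q^{\ell(u,v)} \sum_{Y \subseteq \cY_u} (q^{-1}-1)^{|Y|} P_{\theta_u(Y),v}(q^{-1}).
\end{equation}
\end{conjecture}

The form (\ref{eq:bbdvw}) is equivalent to the original one by \cite[\S 3.1]{BG-lower}. Combinatorial invariance does not by itself give \Cref{conj:bbdvw}, which concerns \emph{every} decomposition of a given interval.

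\Cref{conj:bbdvw} was proven in \cite{BBDVW} for the \emph{standard} decomposition, which is the fixed locus of a contracting cocharacter. Barkley and Gaetz \cite{BG-lower} proved it for lower intervals. More generally, they proved it for strong decompositions satisfying two hypotheses: a \emph{numerical criterion} on the lengths of the hypercubes, and \emph{property (E)}, which asks for a reflection order placing the edges of $I$ before those leaving $I$. Related recurrences for $R$-polynomials are studied in \cite{BG-elem,BM,GW,Zannoni}.

We treat a class of decompositions for which both hypotheses can fail. One always has $|\cY_u| \geq \ell(z,v)$ (see \Cref{lem:transverse}), and we call $I=[u,z]$ \emph{tight} if equality holds. This condition depends only on the pair of posets $I \subseteq [u,v]$.

\begin{theorem}
\label{thm:main}
Let $I=[u,z]$ be a tight hypercube decomposition of an interval $[u,v] \subseteq S_n$. Then
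\[
P_{\theta_x(Y),v}=P_{x,v}=P_{x,z} \qquad \text{for all $x \in I$ and $Y \subseteq \cY_x$,}
\]
and \Cref{conj:bbdvw} holds for $I$.
\end{theorem}

\begin{example}
Let $u=132546$, $z=612345$, and $v=651234$. This hypercube decomposition was found in \cite{BG-elem} as the smallest one for which the $\widetilde{R}$-polynomial recurrence of that paper is not an equality. It therefore lacks property (E) \cite[\S 3]{BG-elem}. We have
\[
\cY_u=\{231546,\ 135246,\ 142536,\ 132564\}
\]
and $\ell(z,v)=4$, so $I$ is tight. The first two elements span a diamond with top $531246$, four ranks above $u$, which violates the numerical criterion.

Nor is $I$ the fixed locus of a contracting cocharacter. Indeed, $(\be_1-\be_3)+(\be_3-\be_5)$ is a sum of roots of edges in $I$, and it equals the sum $(\be_1-\be_2)+(\be_2-\be_5)$ of roots of edges leaving $I$.

These features persist for $[u \oplus u', z \oplus v'] \subseteq [u \oplus u', v \oplus v']$, where $[u',v']$ is any interval. In particular, tightness does not restrict the singularities that occur.
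\end{example}

\Cref{thm:main} comes from a statement about the \emph{Kazhdan--Lusztig varieties} $N_{u,v}$, the transversal slices to Schubert cells.

\begin{theorem}
\label{thm:splitting}
A hypercube decomposition $[u,z]$ of $[u,v]$ is tight if and only if $N_{u,v} \cong N_{u,z} \times \CC^{\ell(z,v)}$ as varieties with torus action.
\end{theorem}

For $z=u$ this reduces to the smoothness criterion of Lakshmibai--Seshadri \cite{LS}. In general the product structure does not respect the Schubert stratification.

Our key lemma resembles an idea from the work of Barkley and Gaetz on parabolic Kazhdan--Lusztig polynomials \cite[Lemma~3.4]{BG-par}. They show that the part of $[u,v]$ lying in the coset $uW_J$ is cut out by the atoms which it omits. Deodhar's alternating sum can then be evaluated without reference to the coset. We prove a scheme-theoretic counterpart (\Cref{lem:key}): the subvariety $N_{u,z} \subseteq N_{u,v}$ is cut out by the coordinates of the omitted edges at $u$. This description takes the place of the missing cocharacter.

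Two tools are borrowed. We compare tangent spaces along torus-stable curves, as in the work of Peterson and Carrell--Kuttler \cite{CK}. We also split off affine factors using vector fields, in the manner of Rossi \cite{Rossi}.

We fall short of the full conjecture; \Cref{rem:general} explains where tightness is needed. \Cref{sec:prelim} collects the facts we use about hypercube decompositions and Kazhdan--Lusztig varieties. \Cref{sec:tight} contains the proof of \Cref{thm:coordinates}, an explicit form of the splitting. \Cref{thm:main,thm:splitting} are deduced from it in \Cref{sec:applications}.

\section{Preliminaries}
\label{sec:prelim}

Standard facts about Bruhat order can be found in \cite{BB}. We write $\ell(u,v)=\ell(v)-\ell(u)$.

\subsection{Hypercube decompositions}

The \emph{Bruhat graph} of $S_n$ has an edge $x \to tx$ whenever $t$ is a transposition and $\ell(x)<\ell(tx)$. A \emph{hypercube} is a subgraph isomorphic to the directed Hasse diagram of a Boolean lattice. It is \emph{spanned} by the upper neighbors of its bottom vertex, and it is a \emph{diamond} if it has rank two.

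Let $W' \subseteq S_n$ be a reflection subgroup. The subgraph induced on a coset $W'x$ is a copy of the Bruhat graph of $W'$ \cite{Dyer}. We call the order it generates the \emph{coset order}; relations in the coset order are Bruhat relations. Every directed path with two edges lies in a unique diamond, and a coset containing three vertices of a diamond contains the fourth \cite[\S\S 3--4]{BG-elem}. Hence a coset containing the bottom (or top) vertex of a hypercube and all its neighbors in the hypercube contains the whole hypercube.

\begin{definition}[\cite{BBDVW}]
\label{def:hcd}
Let $u \leq z \leq v$ and $I=[u,z]$. For $x \in I$ put $\cY_x \coloneqq \{y \in [u,v] \setminus I \mid x \to y\}$. Then $I$ is a \emph{hypercube decomposition} of $[u,v]$ if:
\begin{itemize}
\item[(i)] whenever $I$ contains three vertices of a diamond in $[u,v]$, it contains the fourth; and
\item[(ii)] for each $x \in I$, each antichain in $\cY_x$ spans a unique hypercube in $[u,v]$ with bottom vertex $x$.
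\end{itemize}
For $Y \subseteq \cY_x$, let $\theta_x(Y)$ be the top of the hypercube spanned by the maximal elements of $Y$.
\end{definition}

From now on $I=[u,z]$ is a hypercube decomposition of $[u,v]$. For each $x \in I$, the interval $[x,z]$ is then a hypercube decomposition of $[x,v]$.

For $a,b \in \{1,\ldots,n\}$ write $a \prec b$ if $a<b$ and $u^{-1}(a)<u^{-1}(b)$. An \emph{arc} is a pair $e=(a,b)$ with $a \prec b$ and $t_eu \leq v$, where $t_e=(a\,b)$. Its root is $\beta_e=\be_a-\be_b$. The arc is \emph{internal} if $t_eu \in I$ and \emph{external} otherwise. Let $E$ be the set of arcs and $E_I$ the set of internal arcs, so that $E \setminus E_I$ is in bijection with $\cY_u$. We say that $(a',b')$ is \emph{nested} in $(a,b)$ if $a \preceq a' \prec b' \preceq b$. A \emph{path} is a sequence of arcs $(c_0,c_1),\ldots,(c_{d-1},c_d)$, where $d=0$ is allowed.

\begin{lemma}
\label{lem:arcs}
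\begin{itemize}
\item[(a)] A pair nested in an arc is an arc, and a pair nested in an internal arc is an internal arc.
\item[(b)] If the ends of an arc are joined by a path of internal arcs, then it is internal.
\item[(c)] The arcs of a path $(c_0,c_1),\ldots,(c_{d-1},c_d)$ of external arcs give an antichain in $\cY_u$, and $(c_i,c_j)$ is not an arc when $j \geq i+2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $K$ is a $\prec$-chain, then $u$ is the minimum of the coset $S_Ku$. In $S_K$, the transposition of the two ends of $K$ lies above every transposition. This gives (a).

By (a) and induction, it suffices to prove (b) for a path $(a,c),(c,b)$. The whole coset $S_{\{a,c,b\}}u$ then lies in $[u,v]$, and $I$ contains its minimum and both its atoms. By \Cref{def:hcd}(i), $I$ contains the two elements of length two, and then the maximum.

For (c), cosets of standard parabolic subgroups are convex in Bruhat order. So the elements of $[u,(a\,b)u]$ differ from $u$ only in the positions of the values $a,a+1,\ldots,b$, which gives the incomparability. If $(c_i,c_j)$ were an arc with $j \geq i+2$, then $(c_i,c_{i+2})$ would be one as well. The arcs $(c_i,c_{i+1})$ and $(c_{i+1},c_{i+2})$ would then span two different diamonds in $[u,v]$, contrary to \Cref{def:hcd}(ii).
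\end{proof}

\subsection{Kazhdan--Lusztig varieties}

Let $T \subset B \subset G=GL_n(\CC)$ be the diagonal and upper triangular subgroups, and let $B^-$ be the opposite Borel subgroup. We identify $w \in S_n$ with $wB \in G/B$ and put
\[
X_w=\overline{BwB/B}, \qquad N_{u,w}=X_w \cap B^-uB/B.
\]
Points of $B^-uB/B$ are uniquely of the form $guB$, where $g$ is lower unitriangular and the entry $m_{ab} \coloneqq g_{ba}$, for $a<b$, vanishes unless $a \prec b$. The action of $T$ gives $m_{ab}$ the weight $\be_a-\be_b$. The word \emph{homogeneous} refers to this $\mathbb{Z}^n$-grading. It refines the positive grading $\deg m_{ab}=b-a$.

\begin{theorem}
\label{thm:facts}
Let $u \leq w$ in $S_n$.
\begin{itemize}
\item[(a)] \cite{Ramanathan,Fulton,WY} The variety $N_{u,w}$ is irreducible and Cohen--Macaulay of dimension $\ell(u,w)$, and its ideal is generated by minors of $g$.
\item[(b)] \cite[Lemma~A.4]{KL1} There is a $T$-equivariant isomorphism $uB^-B/B \cong (B^-uB/B) \times (BuB/B)$, independent of $w$, which identifies $X_w \cap uB^-B/B$ with $N_{u,w} \times (BuB/B)$.
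\item[(c)] \cite{LS} The tangent space $T_uX_w$ has a weight basis indexed by the transpositions $t$ with $tu \leq w$, and the weight of $t$ is its root up to sign.
\item[(d)] \cite{KL2} For $x \in [u,w]$, the polynomial $P_{x,w}$ is the Poincar\'{e} polynomial of the local intersection cohomology of $X_w$, and of $N_{u,w}$, at any of its points in the cell $BxB/B$.
\end{itemize}
\end{theorem}

Write $N=N_{u,v}$ and $Z=N_{u,z} \subseteq N$. By (c) and the graded Nakayama lemma, $\cO(N)$ is generated by the $m_e$ with $e \in E$, and $\cO(Z)$ by those with $e \in E_I$. We therefore regard $N$ as a closed subvariety of $\CC^E$. It contains the coordinate axis of each arc $e$, and the nonzero points of this axis lie in the cell of $t_eu$.

Denote the external coordinates by $y_1,\ldots,y_k$, where $k=|\cY_u|$. A monomial of weight $\be_a-\be_b$ in the $m_e$ is the product along a path from $a$ to $b$. By \Cref{lem:arcs}(b), no monomial in the internal coordinates has the weight of $y_i$. Thus each $y_i$ vanishes on $Z$, so $Z \subseteq \CC^{E_I}$.

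A reflection subgroup $W'$ is the Weyl group of a Levi subgroup $L \supseteq T$. The orbit $Lx$ of $x \in S_n$ is a flag variety for $L$, and is a connected component of the fixed locus of the center of $L$. Its Schubert cells are its intersections with the cells $Bx'B/B$ for $x' \in W'x$, and their closure order is the coset order.

\begin{lemma}
\label{lem:smooth}
Suppose that $X_w$ is smooth at $x$. Among the $x' \in W'x$ which satisfy $x' \leq w$ and lie above $x$ in the coset order, there is a greatest one in the coset order.
\end{lemma}
\begin{proof}
Fixed loci of tori in smooth varieties are smooth. So exactly one irreducible component of $X_w \cap Lx$ passes through $x$, and this component is a Schubert variety of $Lx$.
\end{proof}

\section{Tight hypercube decompositions}
\label{sec:tight}

The goal of this section is the following result.

\begin{theorem}
\label{thm:coordinates}
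If $I$ is tight, then $N=Z \times \CC^k$ as subvarieties of $\CC^{E}=\CC^{E_I} \times \CC^k$.
\end{theorem}

We begin with two lemmas that do not need tightness.

\begin{lemma}
\label{lem:transverse}
Let $e$ be an internal arc, let $x=t_eu$, and let $p \neq 0$ lie on the axis of $e$. Then $T_pN/T_pZ$ has dimension $|\cY_x|$, and the map
\[
(dy_1,\ldots,dy_k) \colon T_pN/T_pZ \to \CC^k
\]
is injective. Consequently $\ell(z,v) \leq |\cY_{x'}| \leq |\cY_u|$ for all $x' \in I$. If $I$ is tight, then so is the decomposition $[x',z]$ of $[x',v]$.
\end{lemma}
\begin{proof}
The torus $T_e=\ker \beta_e$ fixes $p$. Moreover $p$ is the translate of $x$ by an element of a root subgroup of $B$ that commutes with $T_e$. Together with \Cref{thm:facts}(b), this gives isomorphisms of $T_e$-representations
\[
T_pN/T_pZ \cong T_pX_v/T_pX_z \cong T_xX_v/T_xX_z.
\]
By \Cref{thm:facts}(c), the last space has a weight basis indexed by the $t$ with $tx \in \cY_x$.

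The kernel of our map is $(T_pN \cap \CC^{E_I})/T_pZ$. Suppose that it is nonzero. Comparing $T_e$-weights gives an internal arc $f$ and a transposition $t$ with $tx \in \cY_x$ whose root is congruent to $\pm\beta_f$ modulo $\beta_e$. Since $t \neq t_e$, we have $f \neq e$, and $t$ lies in the dihedral group $W'=\langle t_e,t_f \rangle$.

Let $u \to x'' \to tx$ complete $u \to x \to tx$ to a diamond, which lies in $W'u$. If $x''=t_fu$, then $tx \in I$ by \Cref{def:hcd}(i). Otherwise $u$ has three upper neighbors $x,x'',t_fu$ in $W'u$, so $W' \cong S_3$ and $u$ is the minimum of the coset. Neither $x$ nor $x''$ is the maximum, so $t_fu$ is, and $tx \leq t_fu \leq z$. Both cases contradict $tx \in \cY_x$.

Hence the map is injective and $|\cY_x| \leq |\cY_u|$. Applying this along a saturated chain from $u$ through $x'$ to $z$ gives $|\cY_z| \leq |\cY_{x'}| \leq |\cY_u|$. Finally, $|\cY_z|$ is the dimension of a tangent space of $N_{z,v}$, so it is at least $\ell(z,v)$.
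\end{proof}

\begin{lemma}
\label{lem:path}
The coordinate subspace of $\CC^E$ spanned by a path of external arcs is contained in $N$.
\end{lemma}
\begin{proof}
Let $K$ be the set of vertices of the path, and let $d$ be its length. Identify $S_Ku$ with $S_{d+1}$, so that $u$ is the identity and the arcs of the path give the simple reflections. By \Cref{lem:arcs}(c) these span a hypercube, which lies in the coset. Its top is above every simple reflection in the coset order, and so is above some Coxeter element $c$.

Thus $N$ contains the Kazhdan--Lusztig variety of $GL_{d+1}$ attached to the identity and $c$, embedded using the rows and columns in $K$. By \Cref{thm:facts}(a) and (c), this variety projects isomorphically onto the $d$ coordinates of the path. All other coordinates $m_e$ with $e \in E$ vanish on it, since by \Cref{lem:arcs}(c) no other arc has both ends in $K$.
\end{proof}

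We come to the key lemma, which is the inductive step of our analog of \cite[Lemma~3.4]{BG-par}.

\begin{lemma}
\label{lem:key}
Suppose that $I$ is tight, that $z \neq u$, and that \Cref{thm:coordinates} holds for $[x,z] \subseteq [x,v]$ whenever $u<x \leq z$.
\begin{itemize}
\item[(a)] The ideal of $Z$ in $\cO(N)$ is generated by $y_1,\ldots,y_k$, which form a regular sequence.
\item[(b)] For each internal arc $e$ and each $1 \leq i \leq k$, there are an integer $r \geq 0$, an element $h \in \cO(N)$ of weight $r\beta_e$ with $h|_Z \neq 0$, and a homogeneous derivation $D$ of $\cO(N)$ such that $Dy_j=\delta_{ij}h$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an internal arc $e$, and take $x$ and $p$ as in \Cref{lem:transverse}. By hypothesis and \Cref{thm:facts}(b), near $x$ the variety $X_v$ is the product of $X_z$ with $\CC^k$. Translate by an element of $B$ taking $x$ to $p$. Near $p$ we obtain functions $s_1,\ldots,s_k$ generating the ideal of $X_z$ in $X_v$, and vector fields $\partial_1,\ldots,\partial_k$ on $X_v$ with $\partial_is_j=\delta_{ij}$.

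Extend the $y_j$ to $X_v \cap uB^-B/B$ by the projection to $N$ from \Cref{thm:facts}(b). They vanish on $X_z$, so $y_j=\sum_i c_{ji}s_i$ near $p$, and $c_{ji}(p)=(\partial_iy_j)(p)$. The vectors $\partial_i(p)$ form a basis of $T_pX_v/T_pX_z$, so the matrix $(c_{ji}(p))$ is invertible by \Cref{lem:transverse}. Restricting to $N$, we conclude:
\begin{itemize}
\item[(1)] the $y_j$ generate the ideal of $Z$ near $p$; and
\item[(2)] the map $\Der \cO(N) \to \cO(N)^k$, $D \mapsto (Dy_j)_j$, is surjective after localizing at $p$.
\end{itemize}
For (2), use the derivations $\varphi \mapsto (\partial_i\varphi)|_N$ of the local ring of $N$ at $p$.

The cokernel of the map in (2) is a finitely generated graded module vanishing at $p$. Its annihilator therefore contains a homogeneous $h$ with $h(p) \neq 0$. Restricting to the axis of $e$ shows that $h$ has weight $r\beta_e$ for some $r \geq 0$, and that $h|_Z \neq 0$. Choose $D$ with $Dy_j=\delta_{ij}h$ and pass to its component of weight $r\beta_e-\wt(y_i)$. This proves (b).

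For (a), let $Z' \supseteq Z$ be the zero scheme of the $y_j$ in $N$, and let $V$ be an irreducible component of $Z'$. Then $V$ is $T$-stable and contains the origin. It is not a point, because $\dim Z>0$. So $V$ contains a $T$-stable curve, which is a coordinate axis since the roots $\beta_e$ are pairwise nonproportional. This axis belongs to an internal arc, so (1) shows that $V \subseteq Z$.

Thus $Z'$ is supported on $Z$, which has codimension $\ell(z,v)=k$ by tightness. As $N$ is Cohen--Macaulay, the $y_j$ form a regular sequence and $Z'$ has no embedded components. By (1) it is generically reduced, so $Z'=Z$.
\end{proof}

The derivations in \Cref{lem:key}(b) will produce one relation among weights for each internal arc. Our last lemma shows that these relations can hold simultaneously only in two special situations.

\begin{lemma}
\label{lem:flows}
Let $y^{\nu} \neq 1$ be a monomial in the external coordinates. Suppose that for every internal arc $e$ there are an internal arc $f$, an integer $r \geq 0$, and a monomial $\mu$ in the internal coordinates with
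\begin{equation}
\label{eq:flow}
\wt(\mu y^{\nu})=r\beta_e+\beta_f.
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(i)] $|E_I| \leq 2$.
\item[(ii)] $y^{\nu}$ is the product along a path from some $s$ to some $t$. Every internal arc starts at $s$ or ends at $t$, and no internal arc ends at $s$ or starts at $t$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $E_I \neq \varnothing$. Fix an internal arc $e=(a,b)$, and let $f=(a',b')$, $r$, and $\mu$ be as in (\ref{eq:flow}). View $\mu y^{\nu}$ as a multiset of arcs. Adding $r$ copies of $e$ and one copy of $f$, all reversed, gives a balanced directed multigraph, which is a union of directed cycles. Each cycle uses a reversed arc. Deleting the reversed arcs splits $\mu y^{\nu}$ into $r+1$ paths, whose starting points are $a$ ($r$ times) and $a'$, and whose end points are $b$ ($r$ times) and $b'$.

By \Cref{lem:arcs}(a), a path from $a$ to $b$ or from $a'$ to $b'$ has only internal arcs. Since $y^{\nu} \neq 1$, the decomposition must include
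\[
\text{a path $\gamma_1$ from $a$ to $b'$} \quad \text{and} \quad \text{a path $\gamma_2$ from $a'$ to $b$,}
\]
and the external arcs of these two paths make up $y^{\nu}$. In particular $a \preceq b'$ and $a' \preceq b$.

Let $(c,c')$ be an arc of $y^{\nu}$. We claim that
\begin{equation}
\label{eq:incomparable}
b \not\preceq c \qquad \text{and} \qquad c' \not\preceq a.
\end{equation}
If $b \preceq c$, then $(c,c')$ is not on $\gamma_2$. So it is on $\gamma_1$, and $a' \preceq b \preceq c \prec c' \preceq b'$. If $c' \preceq a$, then $(c,c')$ is not on $\gamma_1$. So it is on $\gamma_2$, and $a' \preceq c \prec c' \preceq a \preceq b'$. In both cases an external arc is nested in $f$, contradicting \Cref{lem:arcs}(a).

Now (\ref{eq:incomparable}) holds for every internal arc $e$. So no path contains both an internal arc and an arc of $y^{\nu}$. Hence, for each $e$, each of $\gamma_1$ and $\gamma_2$ is either entirely internal or entirely external.

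Suppose first that, for some $e$, both paths contain external arcs. Then $a \neq b'$ and $a' \neq b$. Also $a \neq a'$ and $b \neq b'$, as otherwise the arcs of $\gamma_1$ would be nested in $f$ or in $e$. So
\[
\wt(y^{\nu})=\be_a+\be_{a'}-\be_b-\be_{b'}
\]
involves four distinct indices and is not a root. For every other internal arc, both of its paths must then contain external arcs as well. Thus every internal arc starts in $\{a,a'\}$ and ends in $\{b,b'\}$. Neither $(a,b')$ nor $(a',b)$ is internal, since each has an external arc nested in it. This gives (i).

Otherwise, for every $e$, the monomial $y^{\nu}$ is the product along $\gamma_1$ or along $\gamma_2$. Write $\wt(y^{\nu})=\be_s-\be_t$. In the first case $e$ starts at $s$, and in the second it ends at $t$. The rest of (ii) follows from (\ref{eq:incomparable}).
\end{proof}

\begin{proof}[Proof of \Cref{thm:coordinates}]
We use induction on $\ell(u,z)$. If $z=u$, then $N \subseteq \CC^k$ has dimension $k$ and we are done. Otherwise \Cref{lem:key} applies, by \Cref{lem:transverse} and induction.

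Let $A=\CC[m_f \mid f \in E_I]$, let $J \subset A$ be the ideal of $Z$, and let $\iota \colon A \to \cO(N)$ be the natural map. It suffices to prove that $\iota(J)=0$. Indeed, we then have $N \subseteq Z \times \CC^k$, and both varieties are irreducible of dimension $\ell(u,v)$.

We first note that $J$ is generated by homogeneous elements whose weights have all entries in $\{-1,0,1\}$. The minors in \Cref{thm:facts}(a) have such weights. To obtain generators of $J$, replace each non-internal matrix entry in these minors by a homogeneous element of $A$ that agrees with it on $Z$.

Put $\fa=(y_1,\ldots,y_k) \subset \cO(N)$. By \Cref{lem:key}(a), we have $\iota(J) \subseteq \fa$, and the associated graded ring of $\fa$ is the polynomial ring $\cO(Z)[y_1,\ldots,y_k]$. Suppose that $\iota(J) \neq 0$, and let $d \geq 1$ be maximal with $\iota(J) \subseteq \fa^d$. Then $\iota$ induces a ring map
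\begin{equation}
\label{eq:truncation}
\cO(Z)[y_1,\ldots,y_k]/(y_1,\ldots,y_k)^d \longrightarrow \cO(N)/\fa^d.
\end{equation}
It is an isomorphism, since it is one on associated graded rings. Choose a generator $F$ of $J$ as above with $\iota(F) \notin \fa^{d+1}$, and write
\begin{equation}
\label{eq:expansion}
\iota(F) \equiv \sum_{|\lambda|=d} g_{\lambda}\,y^{\lambda} \pmod{\fa^{d+1}}
\end{equation}
with homogeneous $g_{\lambda} \in \cO(Z)$. Fix $\nu$ with $g_{\nu} \neq 0$, and fix $i$ with $\nu_i>0$.

We claim that $y^{\nu}$ satisfies the hypothesis of \Cref{lem:flows}. Let $e$ be an internal arc, and take $r,h,D$ from \Cref{lem:key}(b). The chain rule gives
\[
D\iota(F)=\sum_{f \in E_I} \iota\Big(\frac{\partial F}{\partial m_f}\Big)\, Dm_f.
\]
Reduce modulo $\fa^d$, identify the two rings in (\ref{eq:truncation}), and compare coefficients of $y^{\nu}/y_i$. On the left we use (\ref{eq:expansion}) and $D(\fa^{d+1}) \subseteq \fa^d$. On the right, the partial derivatives of $F$ lie in the subring $\cO(Z)$. We obtain
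\[
\nu_i\, h|_Z\, g_{\nu}=\sum_{f \in E_I} \frac{\partial F}{\partial m_f}\Big|_Z\, \eta_f,
\]
where $\eta_f \in \cO(Z)$ is the coefficient of $y^{\nu}/y_i$ in $Dm_f$. The left side is nonzero because $Z$ is irreducible, so some $\eta_f$ is nonzero. Since $D$ has weight $r\beta_e-\wt(y_i)$, this $\eta_f$ has weight $r\beta_e+\beta_f-\wt(y^{\nu})$. It is a polynomial in the internal coordinates, so some monomial $\mu$ satisfies (\ref{eq:flow}). This proves the claim.

In case (i) of \Cref{lem:flows}, $Z$ is an irreducible closed subvariety of an affine space of dimension at most two, and it contains every axis. So $Z=\CC^{E_I}$ and $J=0$, a contradiction.

In case (ii), let $\mu$ be a monomial in the internal coordinates of the same weight as $g_{\nu}$, namely $\wt(F)-\be_s+\be_t$. The coefficient of $\be_s$ in this weight is at most $0$, and that of $\be_t$ is at least $0$. No internal arc ends at $s$ or starts at $t$. It follows that no arc of $\mu$ starts at $s$ or ends at $t$. But every internal arc does one of these, so $\mu=1$. Hence $g_{\nu}$ is a nonzero constant and $\wt(F)=\be_s-\be_t$.

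Lift (\ref{eq:expansion}) to a homogeneous polynomial
\[
F-\sum_{|\lambda|=d} \widetilde{g}_{\lambda}\,y^{\lambda}-H
\]
on $\CC^E$ which vanishes on $N$, where $\widetilde{g}_{\lambda} \in A$ and $H \in (y_1,\ldots,y_k)^{d+1}$. The only monomial of weight $\be_s-\be_t$ in the variables dividing $y^{\nu}$ is $y^{\nu}$ itself. So the restriction of this polynomial to the coordinate subspace of the path is $-g_{\nu}y^{\nu} \neq 0$. This contradicts \Cref{lem:path}, and we conclude that $\iota(J)=0$.
\end{proof}

\section{Applications of Theorem~\texorpdfstring{\ref{thm:coordinates}}{\ref*{thm:coordinates}}}
\label{sec:applications}

\begin{proof}[Proof of \Cref{thm:splitting}]
If $I$ is tight, apply \Cref{thm:coordinates}. Conversely, given such an isomorphism, compare the tangent spaces at the unique $T$-fixed points. By \Cref{thm:facts}(c) we get $|E|=|E_I|+\ell(z,v)$.
\end{proof}

To deduce \Cref{thm:main}, we must locate the tops of the hypercubes. We place them in a Schubert subvariety along which the singularity of $X_v$ is constant.

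\begin{lemma}
\label{lem:core}
If $I$ is tight, then there is $w \in [u,v]$ such that $X_w$ is smooth at $u$, $\cY_u \subseteq [u,w]$, and $P_{x,v}=P_{u,v}$ for all $x \in [u,w]$.
\end{lemma}
\begin{proof}
By \Cref{thm:coordinates}, $\cO(N)=\cO(Z)[y_1,\ldots,y_k]$. Suppose that some derivation $D$ of $\cO(Z)$ does not preserve the maximal ideal of the origin. Passing to a homogeneous component, we may assume that $D$ is homogeneous and that $Ds=1$ for a homogeneous $s$. Then $D$ lowers the positive degree, so it is locally nilpotent. The slice theorem \cite[Ch.~1]{Freudenburg} gives $\cO(Z)=(\ker D)[s]$.

Repeating this with $\ker D$, we reach
\[
\cO(N)=A_0[s_1,\ldots,s_m,y_1,\ldots,y_k],
\]
where every derivation of $A_0$ preserves its homogeneous maximal ideal $\fm_0$. By \Cref{thm:facts}(b), the open set $X_v \cap uB^-B/B$ is the product of $\operatorname{Spec} A_0$ with an affine space $V$. We identify $V$ with the subvariety $\{\fm_0\} \times V$.

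A derivation from $A_0$ to a polynomial ring over $A_0$ is a sum of monomials times derivations of $A_0$. So every vector field on this open set preserves the ideal of $V$. This applies to the vector fields coming from $B$. Thus the closure of $V$ is $B$-stable and irreducible, and equals $X_w$ for some $w \in [u,v]$.

The variety $X_w$ is smooth at $u$. It contains the axes of the external arcs, so $\cY_u \subseteq [u,w]$. The cell of each $x \in [u,w]$ meets $V$, and the local intersection cohomology of $X_v$ is constant along $V$. So $P_{x,v}=P_{u,v}$ by \Cref{thm:facts}(d).
\end{proof}

\begin{lemma}
\label{lem:cubes}
Let $w \in [u,v]$, and suppose that $X_w$ is smooth at $u$ and that $\cY_u \subseteq [u,w]$. Then $\theta_u(Y) \leq w$ for all $Y \subseteq \cY_u$.
\end{lemma}
\begin{proof}
Let $Y$ be a counterexample of minimal size $m$. It is an antichain, and $m \geq 2$. Write $\theta=\theta_u(Y)$. By uniqueness, the other vertices of the hypercube spanned by $Y$ are the $\theta_u(Y')$ with $Y' \subsetneq Y$. They lie in $[u,w]$, so $X_w$ is smooth at each of them.

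Let $t_1\theta,\ldots,t_m\theta$ be the lower neighbors of $\theta$ in the hypercube. For $i \neq j$, consider the diamond of the hypercube containing $t_i\theta$, $t_j\theta$, and $\theta$. It lies in a coset of $\langle t_i,t_j \rangle$. Apply \Cref{lem:smooth} at its bottom vertex. We find an upper bound for $t_i\theta$ and $t_j\theta$ in the coset order which is at most $w$, and hence is not above $\theta$.

This is possible only if $\langle t_i,t_j \rangle \cong S_3$ and $\theta$ has length two in the coset. So the three values moved by $t_i$ and $t_j$ form either the pattern $231$ or the pattern $312$ in $\theta$. In the first case $t_i$ and $t_j$ have the same smaller entry, and in the second they have the same larger entry.

If two of the $t_i$ share their smaller entry, then their larger entries differ, so all the $t_i$ share that smaller entry. The same holds with smaller and larger exchanged. Therefore the set $K$ of values moved by the $t_i$ has size $m+1$. It forms the pattern $2\,3 \cdots (m+1)\,1$ or $(m+1)\,1\,2 \cdots m$ in $\theta$. In both cases $\theta$ has length $m$ in the coset $S_K\theta$.

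This coset contains the hypercube, and so contains a directed path with $m$ edges from $u$ to $\theta$ through any given element of $Y$. It follows that $u$ is its minimum and that $Y$ is its set of atoms. By \Cref{lem:smooth}, the atoms have an upper bound in the coset order which is at most $w$. This bound lies above a Coxeter element $c$ of the coset. The elements below $c$ in the coset order form a hypercube spanned by $Y$. By uniqueness $\theta=c \leq w$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{thm:coordinates}, $N$ and $Z$ have the same local intersection cohomology at each point of $Z$. So $P_{x,v}=P_{x,z}$ for all $x \in I$. By \Cref{lem:core,lem:cubes}, $P_{\theta_u(Y),v}=P_{u,v}$ for all $Y \subseteq \cY_u$. The same holds with any $x \in I$ in place of $u$, since $[x,z]$ is tight in $[x,v]$ by \Cref{lem:transverse}.

The defining relation of the Kazhdan--Lusztig polynomials now shows that the left side of (\ref{eq:bbdvw}) is
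\[
\sum_{x \in [u,z]} R_{u,x}P_{x,z}=q^{\ell(u,z)}P_{u,z}(q^{-1}).
\]
The right side is
\[
q^{\ell(u,v)}P_{u,z}(q^{-1})\sum_{Y \subseteq \cY_u}(q^{-1}-1)^{|Y|}=q^{\ell(u,v)-|\cY_u|}P_{u,z}(q^{-1}).
\]
The two agree because $|\cY_u|=\ell(z,v)$.
\end{proof}

\begin{remark}
\label{rem:general}
When $I$ is not tight, the external coordinates do not form a regular sequence. The coefficients $g_{\lambda}$ in (\ref{eq:expansion}) are then no longer well defined, so a single monomial $y^{\nu}$ cannot be isolated. We expect that $N$ is still stable under simultaneous scaling of the external coordinates, but we have not proven this.
\end{remark}

\end{document}
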